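# A short proof of the optimal post hoc bound for forest-structured reference families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand, Blanchard, Neuvial and Roquain showed that the optimal post hoc bound attached to a reference family has an explicit expression when any two reference sets are disjoint or nested. We prove their theorem, including its refinement on the number of reference sets needed, from one counting inequality and its case of equality. The proof uses no auxiliary lemma, no recursion over the forest, and no result from linear programming or matroid theory. It rests on the classical device of looking at the constraints that a maximal feasible set makes tight. It also shows that the bound can be computed greedily.

## 1. Introduction

### 1.1. Background

Suppose that $m$ null hypotheses, indexed by $\mathbb N_m=\{1,\dots,m\}$, are tested, and let $\mathcal H_0\subset\mathbb N_m$ index the true ones. A post hoc bound is a data-dependent function $V$ such that

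$$
\mathbb P\big(\forall S\subset\mathbb N_m,\ |S\cap\mathcal H_0|\le V(S)\big)\ge 1-\alpha .
$$

Such a guarantee remains valid when $S$ is selected after seeing the data; see Genovese and Wasserman (2006) and Goeman and Solari (2011).

Blanchard, Neuvial and Roquain (2020) derive post hoc bounds from a *reference family* $\mathfrak R=(R_k,\zeta_k)_{k\in\mathcal K}$ of regions $R_k\subset\mathbb N_m$ and integers $\zeta_k\ge0$. Call a set $A\subset\mathbb N_m$ *feasible* if $|A\cap R_k|\le\zeta_k$ for all $k\in\mathcal K$. If $\mathcal H_0$ is feasible with probability at least $1-\alpha$, then

$$
V^*_{\mathfrak R}(S)=\max\{|S\cap A| : A\text{ feasible}\} \tag{1}
$$

is a post hoc bound, and it is the best one that this information provides.

Computing (1) is NP-hard in general. Durand, Blanchard, Neuvial and Roquain (2018), DBNR below, proved that it equals an explicit interpolation bound when the regions form a forest (their Theorem 3.6). Durand (2025) later gave a fast algorithm to evaluate it along an increasing sequence of sets. More recently, Tran, Leung and Hemerik (2026) showed that repeated interpolation is optimal whenever the incidence matrix of the regions is totally unimodular, a condition that forests satisfy. Périer, Blanchard and Durand (2026) compare the different notions of interpolation.

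### 1.2. Contributions of the paper

We give a direct proof of the theorem of DBNR. Take a feasible subset $A$ of $S$ that cannot be enlarged within $S$. Every point left out lies in a region whose bound $\zeta_k$ is reached by $A$. The maximal such regions are disjoint, and counting $A$ along them gives the formula.

The device is borrowed from combinatorial optimization. There, a forest is called a laminar family, and the feasible sets are known to form a matroid (see Fife and Oxley, 2017), whose rank function is (1). Examining the tight constraints of a maximal feasible set is a standard way to obtain rank formulas in the theory of Edmonds (1970); see Schrijver (2003, Part IV). We claim neither the theorem nor this device as new. Our point is that the device, with the surrounding theory removed, proves the whole statement of DBNR in a few lines. To our knowledge, this has not been noted in the literature on post hoc bounds.

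Section 2 fixes the notation, and Section 3 states the theorem with its algorithmic consequences. Section 4 compares the argument with earlier ones. The proofs are in Section 5.

## 2. Preliminaries

### 2.1. Assumptions

All statements are deterministic, so they hold for each realization of a random reference family. As in DBNR, the index set $\mathcal K$ has finite cardinality $K\ge1$, the regions $R_k$ are distinct, and the $\zeta_k$ are nonnegative integers. The symbol $\subset$ allows equality.

The empty set is feasible, and so is every subset of a feasible set. Hence $V^*_{\mathfrak R}(S)$ is the largest cardinality of a feasible subset of $S$. A feasible subset $A$ of $S$ is called *maximal* if there is no $i\in S\setminus A$ such that $A\cup\{i\}$ is feasible.

### 2.2. Interpolation bounds

For $Q\subset\mathcal K$, possibly empty, and $S\subset\mathbb N_m$, put

$$
R_Q=\bigcup_{k\in Q}R_k,\qquad
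B_Q(S)=\sum_{k\in Q}\big(\zeta_k\wedge|S\cap R_k|\big)+|S\setminus R_Q| .
$$

The interpolation bounds of DBNR are

$$
\widetilde V^q_{\mathfrak R}(S)=\min_{Q\subset\mathcal K,\ |Q|\le q}B_Q(S)\quad(1\le q\le K),
\qquad
\widetilde V_{\mathfrak R}=\widetilde V^K_{\mathfrak R}.
$$

We call $Q$ *disjoint* if the regions $R_k$, $k\in Q$, are pairwise disjoint. We denote by $d$ the largest cardinality of a disjoint $Q$.

## 3. Optimal bound under a forest structure

### 3.1. Main result

**Definition 3.1.** The family $\mathfrak R$ has a *forest structure* if

$$
R_k\cap R_{k'}\in\{R_k,\,R_{k'},\,\varnothing\}\qquad\text{for all }k,k'\in\mathcal K. \tag{Forest}
$$

**Theorem 3.2.** *Assume (Forest). For every $S\subset\mathbb N_m$,*

$$
V^*_{\mathfrak R}(S)=\widetilde V_{\mathfrak R}(S)=\widetilde V^d_{\mathfrak R}(S). \tag{2}
$$

*Moreover, this common value equals $|A|$ for every maximal feasible subset $A$ of $S$, and it equals $B_Q(S)$ for some disjoint $Q$.*

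The two equalities in (2) are Theorem 3.6 of DBNR. Theorem 3.2 is proved in Section 5.1, and the following example shows the mechanism.

**Example 3.3.** Let $S=\mathbb N_9$ and

$$
R_1=\{1,\dots,5\},\quad R_2=\{1,2,3\},\quad R_3=\{6,\dots,9\},\quad R_4=\{6,7\},
$$

with $(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(2,1,4,1)$. The set $A=\{1,4,6,8,9\}$ is maximal feasible. It reaches the bounds of $R_1$, $R_2$ and $R_4$, and the maximal regions among these are $R_1$ and $R_4$. With $Q=\{1,4\}$ we get $B_Q(S)=2+1+|\{8,9\}|=5=|A|$.

### 3.2. Computing the bound

Since every maximal feasible subset is optimal, one pass through $S$, in any order, computes the bound.

**Corollary 3.4.** *Assume (Forest). Let $i_1,\dots,i_n$ be distinct elements of $\mathbb N_m$, and let $S_t=\{i_1,\dots,i_t\}$. Starting from $A_0=\varnothing$, let $A_t=A_{t-1}\cup\{i_t\}$ if this set is feasible, and $A_t=A_{t-1}$ otherwise. Then $V^*_{\mathfrak R}(S_t)=|A_t|$ for all $t\le n$.*

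Corollary 3.4 is proved in Section 5.2. With one counter per region, it gives all $n$ values in $O(Kn)$ operations. An algorithm of this kind, with this complexity, is due to Durand (2025).

**Remark 3.5.** The bottom-up recursion behind Algorithm 1 of DBNR can also be recovered. By Theorem 3.2, $V^*_{\mathfrak R}(S)$ is the minimum of $B_Q(S)$ over disjoint $Q$. Discard the empty region if there is one, and let $C_k$ index the maximal regions strictly contained in $R_k$. Let $v_k$ be the minimum of $B_Q(S\cap R_k)$ over the disjoint $Q$ with $R_Q\subset R_k$. Such a $Q$ is either $\{k\}$ or a union of disjoint subfamilies, one chosen freely inside each $R_j$, $j\in C_k$. Therefore

$$
v_k=\min\Big(\zeta_k\wedge|S\cap R_k|,\ \sum_{j\in C_k}v_j+|(S\cap R_k)\setminus R_{C_k}|\Big).
$$

The same splitting gives $V^*_{\mathfrak R}(S)=\sum_{k\in C}v_k+|S\setminus R_C|$, where $C$ indexes the maximal regions of the family.

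## 4. Discussion

### 4.1. Comparison to earlier proofs

DBNR first write the regions as intervals of a partition into atoms (their Lemma 3.3, proved by a recursion). They add the missing atoms to the family and check that the bounds are unchanged (Lemma A.4). They then show that each level of the completed forest is a partition (Lemma A.2), and that the minimum may be restricted to partitions (Lemma A.3). An optimal set is built by a second recursion on the depth, which keeps track of an optimal partition at each level. The equality with $\widetilde V^d_{\mathfrak R}$ is deduced separately. None of these steps is needed here. We keep only the elementary count behind their Lemma 2.1, which is reproved as (3) below.

A second route to the first equality in (2) combines three results:

- Forests have totally unimodular incidence matrices (Tran et al., 2026, Proposition 4).
- Under total unimodularity, repeated interpolation reaches the optimal bound (their Theorem 3).
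- The bound $\widetilde V_{\mathfrak R}$ lies between the optimal bound and the result of repeated interpolation (Périer et al., 2026, Section 2.3).

This route covers more families than ours. For forests, Section 5.1 dispenses with all three results and gives the equality with $\widetilde V^d_{\mathfrak R}$ at the same time.

A third route is to specialize the rank formula for matroids defined by submodular constraints (Edmonds, 1970). The usual proof of that formula is the closest to ours. It needs an uncrossing step, in which submodularity shows that the union of two intersecting tight sets is tight. In a forest that union is one of the two sets, so the step disappears. We do not use the matroid property either: the fact that all maximal feasible subsets of $S$ have the same size is one of our conclusions.

### 4.2. Role of the forest structure

Condition (Forest) is used only once, and the last sentence of Theorem 3.2 cannot do without it. Suppose that $R_1$ and $R_2$ are neither disjoint nor nested, and pick $a\in R_1\setminus R_2$, $b\in R_1\cap R_2$ and $c\in R_2\setminus R_1$. Set $\zeta_1=\zeta_2=1$, and $\zeta_k=|R_k|$ for the other regions. Then $\{b\}$ and $\{a,c\}$ are maximal feasible subsets of $\{a,b,c\}$ with different sizes. Forests are thus exactly the families of regions for which, whatever $S$ and the $\zeta_k$, every maximal feasible subset is optimal.

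## 5. Proofs

### 5.1. Proof of Theorem 3.2

For every feasible $A\subset S$ and every $Q\subset\mathcal K$,

$$
|A|\ \le\ \sum_{k\in Q}|A\cap R_k|+|A\setminus R_Q|
\ \le\ \sum_{k\in Q}\big(\zeta_k\wedge|S\cap R_k|\big)+|S\setminus R_Q|\ =\ B_Q(S), \tag{3}
$$

where the second inequality holds term by term. Hence $V^*_{\mathfrak R}(S)\le\widetilde V_{\mathfrak R}(S)\le\widetilde V^d_{\mathfrak R}(S)$.

Now let $A$ be any maximal feasible subset of $S$, and call $R_k$ *full* if $|A\cap R_k|=\zeta_k$. Each $i\in S\setminus A$ lies in a full region. Indeed, maximality gives some $k$ with

$$
|A\cap R_k|\le\zeta_k<|(A\cup\{i\})\cap R_k|,
$$

which forces $i\in R_k$ and, as $\zeta_k$ is an integer, $|A\cap R_k|=\zeta_k$.

Let $Q$ index the full regions that are contained in no other full region. Every full region lies in one of these, so they cover $S\setminus A$. By (Forest), they are pairwise disjoint, and in particular $|Q|\le d$.

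For this $Q$, the first inequality in (3) is an equality because the regions are disjoint. So is the second: for $k\in Q$ we have $\zeta_k=|A\cap R_k|\le|S\cap R_k|$, and $A\setminus R_Q=S\setminus R_Q$ because $R_Q$ contains $S\setminus A$. Therefore

$$
\widetilde V^d_{\mathfrak R}(S)\le B_Q(S)=|A|\le V^*_{\mathfrak R}(S),
$$

which proves all the assertions. $\qquad\blacksquare$

### 5.2. Proof of Corollary 3.4

By construction, $A_t$ is a feasible subset of $S_t$. If $i_s\in S_t\setminus A_t$, then $A_{s-1}\cup\{i_s\}$ is not feasible, so neither is its superset $A_t\cup\{i_s\}$. Thus $A_t$ is maximal in $S_t$, and Theorem 3.2 applies. $\qquad\blacksquare$
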